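\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks[4]

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\sL}{\mathscr L}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BS}{\mathrm{BS}_3}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ub}{\bar u}
\newcommand{\ob}{\bar\omega}

\title[A short proof of stability for asymmetric Burgers vortices]
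{Three-Dimensional Stability of Weakly Asymmetric Burgers Vortices:
A Short Proof of the Uniform Threshold and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Burgers vortex is a steady vortex tube sustained by a linear strain. Jia and
Tao recently proved that, when the asymmetry $\lambda$ of the strain is below a
threshold independent of the circulation, small three-dimensional perturbations
of the vortex decay at the optimal exponential rate $(1-\lambda)/2$. We give a
short proof of their theorem, with no resolvent estimates and no spectral
analysis of the linearized operator. For axially independent perturbations, two
energy estimates and a finite-rank approximation give the optimal rate
directly. A discrete Gronwall inequality for the norm of the linear evolution
carries this rate to three dimensions. The nonlinear statement follows by
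iterating the time-one map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In a turbulent flow, intense vorticity gathers in thin tubes that are stretched
by the surrounding motion. The basic exact model of such a tube is due to
Burgers~\cite{Burgers}: in a linear axisymmetric strain, stretching compensates
diffusion and maintains a Gaussian vortex. If the two transverse compression
rates differ, the core is deformed and the profile is no longer explicit. The
resulting vortices depend on the asymmetry $\lambda\in[0,1)$ of the strain and
on the circulation $\alpha\in\R$. We refer to~\cite{GMreview} for a survey.

Asymmetric vortices were first studied numerically and by formal expansions, by
Robinson and Saffman~\cite{RS} and by Moffatt, Kida, and Ohkitani~\cite{MKO}.
Gallay and Wayne~\cite{GW} constructed them for all $\alpha$ and for $\lambda$
in an interval independent of $\alpha$. They also proved stability under planar
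perturbations with Gaussian decay, building on their analysis of the symmetric
case~\cite{GWglobal}. Maekawa~\cite{Maekawa} obtained existence for all
$\lambda\in[0,1)$.

For perturbations that vary along the axis, the stabilizing role of axial
stretching was exploited by Rossi and Le Diz\`es~\cite{RD},
Crowdy~\cite{Crowdy}, and Schmid and Rossi~\cite{SR}. Nonlinear stability was
proved by Gallay and Wayne~\cite{GWlow} for small circulation, and by Gallay
and Maekawa~\cite{GM} for $\lambda=0$ and arbitrary circulation. By
perturbation, the latter result covers a range of $\lambda$ that depends on
$\alpha$.

Jia and Tao~\cite{JT} removed this dependence and identified the optimal decay
rate. Their proof uses uniform resolvent bounds for two planar operators, a
transfer of such bounds from Gaussian to polynomial weights, the
Gearhart--Pr\"uss theorem, interpolation with axial derivatives of high order,
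and a separate propagator for sources in curl form. It first reaches the rate
$1/4$ and then improves it in a second pass. Here we prove the same theorem in
one pass and without these tools. The only result about vortices that we quote
is the existence theorem of~\cite{GW}, which defines the object under study.

To state the theorem, write $x=(x_h,z)\in\R^2\times\R$ and set
\[
a_1=\frac{1+\lambda}2,\qquad a_2=\nu=\frac{1-\lambda}2,\qquad
A=\diag(a_1,a_2),\qquad M=\diag(-a_1,-a_2,1).
\]
If $Mx+U$ solves the Navier--Stokes equations with unit viscosity, the
vorticity $\Omega=\curl U$ satisfies
\begin{equation}\label{eq:vorticity}
\partial_t\Omega=L\Omega+\curl(U\times\Omega),\qquad
L=\Delta-Mx\cdot\nabla+M .
\end{equation}
We use the Biot--Savart operator, the planar Biot--Savart kernel, and the
Gaussian
\begin{gather*}
\BS[f](x)=-\frac1{4\pi}\int_{\R^3}\frac{(x-y)\times f(y)}{|x-y|^3}\dd y,\\
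K_2(x_h)=\frac{x_h^\perp}{2\pi|x_h|^2},\qquad
G(x_h)=\frac1{4\pi}e^{-|x_h|^2/4},
\end{gather*}
where $x_h^\perp=(-x_2,x_1)$. Let $\overline\Omega=\ob(x_h)e_3$ be the vortex
of~\cite{GW} with parameters $(\lambda,\alpha)$, recalled in
Theorem~\ref{thm:GW}. Its velocity is $\overline U=(\ub,0)$ with
$\ub=K_2*\ob$. The perturbation $\eta=\Omega-\overline\Omega$ solves
\begin{equation}\label{eq:pert}
\partial_t\eta=L\eta+\curl\bigl(\sL\eta+\sQ(\eta,\eta)\bigr),
\qquad \eta(0)=\eta_0,
\end{equation}
where
\[
\sL f=\overline U\times f+\BS[f]\times\overline\Omega,\qquad
\sQ(f,g)=\BS[f]\times g .
\]

The function spaces are those of~\cite{GM,JT}. Put
$\rho(x_h)=(1+|x_h|^2/4m)^m$ and
\[
L^p(m)=\{f:\rho^{1/2}f\in L^p(\R^2)\},\qquad E=L^2(m),\qquad
E_0=\Bigl\{f\in E:\int f\dd x_h=0\Bigr\}.
\]
With $BC$ denoting bounded continuous functions of $z$ under the supremum norm,
let
\[
\X(m)=BC(\R;E\times E\times E_0),\qquad
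\Y(m)=\{f\in\X(m):\diver f=0\text{ in }\mathcal D'(\R^3)\}.
\]
We write $\X_\loc(m)$ for $\X(m)$ with the topology of uniform convergence for
$z$ in compact sets. The semigroup $T(t)=e^{tL}$ is given explicitly
in~\eqref{eq:T}.

\begin{definition}[Mild solutions]\label{def:mild}
A mild solution of \eqref{eq:pert} on $[0,t_0]$ is a bounded map
$\eta:[0,t_0]\to\Y(m)$, continuous in $\X_\loc(m)$, such that
\begin{equation}\label{eq:mild}
\eta(t)=T(t)\eta_0+\int_0^tT(t-s)\curl
\bigl(\sL\eta(s)+\sQ(\eta(s),\eta(s))\bigr)\dd s .
\end{equation}
A global mild solution is a mild solution on every bounded interval $[0,t_0]$.
\end{definition}

\begin{theorem}[Uniform threshold and optimal decay; Jia--Tao \cite{JT}]
\label{thm:main}
There is $\lambda_*\in(0,1)$ with the following property. Given
$m\in(3,\infty)$, $\lambda\in[0,\lambda_*]$, and $\alpha\in\R$, there are
$C\ge1$ and $\delta>0$ such that each $\eta_0\in\Y(m)$ with
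$\|\eta_0\|_{\X(m)}\le\delta$ gives rise to exactly one global mild solution of
\eqref{eq:pert}. This solution takes values in $\Y(m)$, belongs to
$L^\infty(\R_+;\X(m))\cap C([0,\infty);\X_\loc(m))$, and satisfies
\begin{equation}\label{eq:main}
\|\eta(t)\|_{\X(m)}\le Ce^{-\nu t}\|\eta_0\|_{\X(m)},\qquad t\ge0,\qquad
\nu=\frac{1-\lambda}2 .
\end{equation}
For every such triple $(\lambda,\alpha,m)$, including those with $\alpha=0$,
the estimate becomes false if $\nu$ is replaced by any $\mu>\nu$, however $C$
and $\delta$ are chosen.
\end{theorem}

\begin{remark}
The proof uses $m>3$ only through the inequality $(m-1)(1-\lambda)>1$. Our
threshold satisfies $\lambda_*\le1/8$, so the theorem holds for all finite
$m>15/7$. At $\lambda=0$ the condition is $m>2$, as in \cite[Theorem~1.2]{GM}.
\end{remark}

The proof has four steps. Let $S(t)$ be the evolution of the linear part of
\eqref{eq:pert}, and call a field \emph{planar} if it does not depend on $z$.

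\medskip
\noindent\textbf{Step 1: Reduction to a dense set.}
On planar fields, $e^{\nu t}S(t)$ is, at some large time, a compact operator
plus a strict contraction. We approximate the compact part by an operator of
finite rank. A telescoping identity then shows that $e^{\nu t}S(t)$ is bounded
as soon as its orbits, or those of its adjoint, are bounded on a dense
subspace. Thus we may choose convenient data or convenient test functions, and
the constants may depend on them arbitrarily.

\medskip
\noindent\textbf{Step 2: Two energy estimates.}
The planar equation splits into a horizontal and a vertical block. In the
horizontal block, the deviation from the free evolution has a stream function
that is damped in $L^2$. This controls the adjoint on test functions. In the
vertical block we take data with Gaussian decay. The terms of size $\alpha$
then drop out of the energy identity, and the first moments, which are known
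exactly, give the rate $\nu$.

\medskip
\noindent\textbf{Step 3: From planar to three-dimensional fields.}
Let $N_n$ be the norm of $S(n)$ on $\X(m)$. Because of axial stretching, the
slice $z=0$ of a linear solution follows the planar evolution, up to an error
of size $e^{-n/4}N_{n-1}$ in the time step starting at $n$. Consequently
\[
e^{\nu n}N_n\le C+C\sum_{k<n}e^{-k/4}\,e^{\nu k}N_k ,
\]
and Gronwall's inequality gives $N_n\le Ce^{-\nu n}$. No preliminary decay rate
is needed.

\medskip
\noindent\textbf{Step 4: Nonlinear stability and sharpness.}
The nonlinear time-one map differs from $S(1)$ by a quadratic error, so
\eqref{eq:main} follows by induction. The law for the first moments persists
for the nonlinear planar equation and excludes a faster rate.

\medskip
Several ingredients come from earlier work. The reduction to planar fields
through axial stretching is the strategy of~\cite{GM}. For the Oseen vortex
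column, Bedrossian, Germain, and Harrop-Griffiths~\cite{BGH} also treat the
axial coupling as a time-integrable error. The Biot--Savart estimate is that
of~\cite{GWlow,GM}. The compactness of the planar perturbation and the
cancellation in the Gaussian norm go back to~\cite{GWglobal}, and the latter
was applied to asymmetric vortices in~\cite{GW}. From~\cite{JT} we take the
curl formulation, the equation for the stream function, the use of first
moments to improve the Gaussian gap, and the sharpness argument. The principle
in Step~1 belongs to the classical theory of quasi-compact
operators~\cite{YK}, and its proof is a discrete relative of the factorization
in~\cite{GMM}. What we add is the use of this principle on both planar blocks
and the closed inequality in Step~3. All these ingredients are proved below.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:local} recalls the vortex and solves the linear and nonlinear
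equations on a unit time interval. Section~\ref{sec:linear} proves linear decay
at the rate $\nu$. Section~\ref{sec:nonlinear} completes the proof of
Theorem~\ref{thm:main}.

\section{The stationary profile and the local evolution}\label{sec:local}

In this section we fix $\lambda_*$ and derive the short-time estimates from
explicit kernels. We write $\X,\Y$ for $\X(m),\Y(m)$, and $\|\cdot\|_p$ for the
norm of $L^p(\R^2)$. Norms of scalar and vector functions carry the same
symbol. Unless stated otherwise, $C$ may depend on $(\lambda,\alpha,m)$.

\subsection{The vortex and the asymmetry threshold}

Let $F=L^2(\R^2,G^{-1}\mathrm dx_h)$ and
$F^1=\{f\in F:\partial_1f,\partial_2f\in F\}$. Test functions are dense in both
spaces.

\begin{theorem}[Gallay--Wayne {\cite[Proposition~4.2]{GW}}]\label{thm:GW}
There are $\lambda_B\in(0,1)$ and $C_B>0$ such that, for all
$\lambda\in[0,\lambda_B]$ and $\alpha\in\R$, equation \eqref{eq:vorticity} has
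a locally unique stationary solution $\ob(x_h)e_3$ with
\[
\ob=\alpha G+w,\qquad w\in F^1,\qquad \int w\dd x_h=0,\qquad
\|w\|_F+\|\nabla w\|_F\le C_B\lambda .
\]
\end{theorem}

Set $Df=\nabla f+\frac12x_hf=G\nabla(f/G)$. Integrating the cross term by
parts, first for test functions, gives
\begin{equation}\label{eq:D}
\|\nabla f\|_F^2=\|Df\|_F^2+\|f\|_F^2,\qquad f\in F^1 .
\end{equation}
Hence $\|\nabla f\|_F$ is an equivalent norm on $F^1$, and
$\|x_hf\|_F\le4\|\nabla f\|_F$. Moreover $K_2\in L^{4/3}+L^4$, while
$F^1\subset L^{4/3}\cap L^4$ by the H\"older and Sobolev inequalities. For
$f\in F^1$, the field $K_2*f$ is therefore continuous, tends to zero at
infinity, and satisfies $\|K_2*f\|_\infty\le C\|\nabla f\|_F$ with an absolute
constant. It follows that
\begin{equation}\label{eq:small}
\|(A-\tfrac12I)x_hf\|_F+\|f\,K_2*w\|_F+\|w\,K_2*f\|_F
\le C_1\lambda\|\nabla f\|_F,\qquad f\in F^1,
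\end{equation}
where $C_1\ge1$ depends only on $C_B$. We choose
\begin{equation}\label{eq:threshold}
\lambda_*=\min\{\lambda_B,1/(8C_1)\},
\end{equation}
which involves neither $\alpha$ nor $m$. From now on $\lambda\le\lambda_*$ and
$m>3$, so that $(m-1)(1-\lambda)>1$. Since $\ob\in F^1$, we also have
\begin{equation}\label{eq:profile}
\ub\in L^\infty,\qquad \diver\ub=0,\qquad
\lim_{|x_h|\to\infty}\ub(x_h)=0,\qquad
\rho^{1/2}\ob\in H^1\subset L^4 .
\end{equation}

\subsection{Kernel estimates with an axial weight}

For $p\in\{4/3,2\}$ and $\theta\in\{0,1/4\}$, set
\[
\cX_p=BC(\R;L^p(m)^3),\qquad
\|f\|_{p,\theta}=\sup_{z\in\R}\,(1+|z|)^{-\theta}\|f(\cdot,z)\|_{L^p(m)} .
\]
We use $\|f\|=\|f\|_{2,0}$ as the norm of $\cX_2$ and of its closed subspaces
$\X$ and $\Y$. Let $\cZ_p$ be the completion of $\cX_p$ for the norm
$\|\cdot\|_{p,1/4}$. Test functions are dense in $\cZ_p$. Closed balls of
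$\cX_2$, $\X$, and $\Y$ are closed in $\cZ_2$, and on them the topology of
$\cZ_2$ is that of local uniform convergence in $z$. The weighted norm thus
encodes the continuity required in Definition~\ref{def:mild}. It will also
measure how far a field is from its slice at $z=0$.

\begin{lemma}[Biot--Savart estimates]\label{lem:BS}
If $f,g\in\cX_2$, then $\sL f\in\cX_2$, $\sQ(f,g)\in\cX_{4/3}$, and
\[
\|\sL f\|_{2,\theta}\le C\|f\|_{2,\theta},\qquad
\|\sQ(f,g)\|_{4/3,\theta}\le
C\min\bigl\{\|f\|_{2,\theta}\|g\|,\ \|f\|\,\|g\|_{2,\theta}\bigr\}.
\]
If $f$ is planar, so is $\BS[f]$. Its horizontal part is then $K_2*f_3$, and
its vertical part vanishes when $f_1=f_2=0$.
\end{lemma}

\begin{proof}
At axial separation $s$, the kernel of $\BS$ is bounded by
$k_s(x_h)=(|x_h|^2+s^2)^{-1}$. Scaling gives $\|k_s\|_{4/3}=C|s|^{-1/2}$ and
$\|k_s\|_4=C|s|^{-3/2}$. By Young's inequality and $E\subset L^1\cap L^2$,
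\begin{equation}\label{eq:BS}
\begin{aligned}
\|\BS[f](\cdot,z)\|_4
&\le C\int_\R\min\{|s|^{-1/2},|s|^{-3/2}\}\,\|f(\cdot,z-s)\|_E\dd s\\
&\le C(1+|z|)^\theta\|f\|_{2,\theta}.
\end{aligned}
\end{equation}
Continuity in $z$ follows by dominated convergence. H\"older's inequality and
\eqref{eq:profile} now give the two bounds. For planar $f$, integrate the
kernel in $s$. The terms odd in $s$ vanish, and
$\int_\R(r^2+s^2)^{-3/2}\dd s=2r^{-2}$.
\end{proof}

Let $g_t$ be the centered Gaussian probability density on $\R^3$ with
covariance $2\int_0^te^{-2sM}\dd s$. The free evolution is
\begin{equation}\label{eq:T}
T(t)f(x)=e^{tM}(g_t*f)(e^{-tM}x).
\end{equation}
Since $M$ is diagonal and has trace zero,
\begin{equation}\label{eq:Tcurl}
T(t)\curl\Phi=\curl\bigl[e^{-tM}(g_t*\Phi)(e^{-tM}x)\bigr].
\end{equation}

\begin{lemma}[Free smoothing]\label{lem:free}
For $0<t\le1$ and $k\in\{0,1\}$,
\begin{equation}\label{eq:free}
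\begin{aligned}
\|\partial_z^kT(t)f\|_{2,\theta}&\le Ct^{-k/2}\|f\|_{2,\theta},\\
\|\partial_z^kT(t)\curl\Phi\|_{2,\theta}&\le Ct^{-1/p-k/2}\|\Phi\|_{p,\theta}.
\end{aligned}
\end{equation}
The semigroup $T(t)$ is strongly continuous on $\cZ_2$ and preserves $\cX_2$,
$\X$, and $\Y$. For $t>0$, the operator $T(t)\curl:\cZ_p\to\cZ_2$ is strongly
continuous in $t$ and maps $\cX_p$ into $\Y$.
\end{lemma}

\begin{proof}
For $t\le1$, the three variances of $g_t$ are comparable to $t$. The weights
$\rho^{1/2}$ and $(1+|z|)^\theta$ change by a bounded factor under the dilation
$e^{-tM}$, and by at most a power of $1+|y|$ under translation by $y$. Apply
Young's inequality in $x_h$ and Minkowski's inequality in $z$ to \eqref{eq:T}
and \eqref{eq:Tcurl}. Passing from $L^p(m)$ to $L^2(m)$ costs $t^{1/2-1/p}$,
and each derivative costs $t^{-1/2}$. This proves \eqref{eq:free}. Continuity
in $t$ is clear for test functions and follows in general by density.

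By \eqref{eq:T}, $\diver T(t)f=(g_t*\diver f)(e^{-tM}x)$, and the horizontal
integral of $(T(t)f)_3$ is an axial average of the horizontal integrals of
$f_3$. Hence $\X$ and $\Y$ are invariant. Finally, \eqref{eq:Tcurl} is
divergence free, and on each slice its third component is a sum of horizontal
derivatives of $W^{1,1}$ functions.
\end{proof}

If $\Phi:[0,t_0]\to\cX_p$ is bounded, and continuous in $\cZ_p$, we can
therefore define
\[
\cI[\Phi](t)=\int_0^tT(t-s)\curl\Phi(s)\dd s
\]
as a Bochner integral in $\cZ_2$. Since $1/p<1$, this is a bounded $\Y$-valued
function of $t$, continuous in $\cZ_2$. For $\eta\in C([0,t_0];\cZ_2)$ with
$\eta(0)=\eta_0$, we have
\begin{equation}\label{eq:weak}
\eta=T(\cdot)\eta_0+\cI[\Phi]
\quad\Longleftrightarrow\quad
\partial_t\eta=L\eta+\curl\Phi\ \text{ in distributions}.
\end{equation}
Indeed, $T(\cdot)\eta_0+\cI[\Phi]$ solves the equation. The difference of two
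solutions vanishes at time $t$, as one sees by testing it against the Schwartz
functions $T(t-s)^*\varphi$, $0\le s\le t$, with $\varphi\in C_c^\infty$ and
the adjoint taken in $L^2(\R^3)$. In particular, mild solutions can be
restarted and concatenated.

\subsection{The linear and nonlinear evolutions up to time one}

Write $\tau_af(x_h,z)=f(x_h,z+a)$. We solve the linear equation for all data in
$\cX_2$, because a slice of a divergence-free field need not be divergence
free.

\begin{proposition}[Local theory]\label{prop:local}
\textup{(i)} For $f\in\cX_2$, the equation $\eta=T(\cdot)f+\cI[\sL\eta]$ has a
unique solution $\eta(t)=S(t)f$ that is locally bounded in $\cX_2$ and
continuous in $\cZ_2$. The semigroup $S(t)$ preserves $\X$ and $\Y$, and
\begin{align}
\|S(t)f\|_{2,\theta}&\le C\|f\|_{2,\theta},\qquad 0\le t\le1,
\label{eq:Sbound}\\
S(t)\tau_a&=\tau_{e^ta}S(t),\label{eq:cov}\\
\|(\tau_a-1)S(1)f\|&\le C|a|^{1/4}\|f\|.\label{eq:Holder}
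\end{align}

\textup{(ii)} Mild solutions of \eqref{eq:pert} are unique. There is
$\delta_0>0$ such that, for $\eta_0\in\Y$ with $\|\eta_0\|\le\delta_0$, a mild
solution exists on $[0,1]$ and
\begin{equation}\label{eq:quadratic}
\sup_{0\le t\le1}\|\eta(t)-S(t)\eta_0\|\le C\|\eta_0\|^2 .
\end{equation}
If $\eta_0=f_0(x_h)e_3$, then $\eta(t)=f(x_h,t)e_3$.
\end{proposition}

\begin{proof}
Let $\cV$ be the Banach space of bounded maps $[0,1]\to\cX_2$ that are
continuous in $\cZ_2$. By Lemmas~\ref{lem:BS} and~\ref{lem:free}, the operator
$\cI\sL$ acts on $\cV$. For either of the norms
$\sup_te^{-\beta t}\|\eta(t)\|_{2,\theta}$, its norm is at most
$C\int_0^1r^{-1/2}e^{-\beta r}\dd r$, which is less than $1/2$ for large
$\beta$. Thus $S(\cdot)f=(1-\cI\sL)^{-1}T(\cdot)f$ is the unique solution on
$[0,1]$ and satisfies \eqref{eq:Sbound}. Restarting gives the semigroup. It
preserves $\X$ and $\Y$ because $T(t)$ does and $\cI$ is $\Y$-valued.

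Formula \eqref{eq:T} gives $T(t)\tau_a=\tau_{e^ta}T(t)$, and $\tau_a$ commutes
with $\sL$ and $\curl$. Hence $\tau_{e^ta}S(t)f$ solves the linear equation
with datum $\tau_af$, which proves \eqref{eq:cov}. Next,
\[
\|(\tau_a-1)g\|\le\min\{2\|g\|,|a|\,\|\partial_zg\|\}
\le2|a|^{1/4}\|g\|^{3/4}\|\partial_zg\|^{1/4}.
\]
Applying this to $T(1)f$ and under the Duhamel integral, we obtain from
\eqref{eq:free}
\[
\|(\tau_a-1)S(1)f\|\le C|a|^{1/4}\Bigl(1+\int_0^1(1-s)^{-5/8}\dd s\Bigr)\|f\|,
\]
which is \eqref{eq:Holder}.

For (ii), rewrite \eqref{eq:mild} on $[0,1]$ as
\[
\eta=S(\cdot)\eta_0+(1-\cI\sL)^{-1}\cI[\sQ(\eta,\eta)] .
\]
The last term comes from a bounded bilinear map on $\cV$. For small $\eta_0$,
the right-hand side is a contraction on the ball of radius
$2\|S(\cdot)\eta_0\|_\cV$, and its fixed point satisfies \eqref{eq:quadratic}.
By \eqref{eq:mild}, it takes values in $\Y$. If $\eta_0$ is planar and
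vertical, so are all the iterates, since $\sL$ and $\sQ$ send such fields to
planar horizontal fields, whose curl is planar and vertical.

Finally, take two mild solutions with the same datum, both bounded by $R$ on
$[0,t_0]$ with $t_0\le1$. The quantity
$d=\sup_te^{-\beta t}\|\eta(t)-\tilde\eta(t)\|$ satisfies
$d\le C(1+R)\,d\int_0^1r^{-3/4}e^{-\beta r}\dd r$, so $d=0$ for large $\beta$.
Restarting gives uniqueness on longer intervals.
\end{proof}

\section{Linear stability at the optimal rate}\label{sec:linear}

This section proves that $S(t)$ decays like $e^{-\nu t}$ on $\X$. The first
three subsections concern planar fields. There $x$ stands for $x_h$, and all
derivatives are horizontal.

\subsection{The planar evolution and a criterion for decay}

We identify planar fields with pairs $(h,f)$ in the Hilbert space
$E^3=E^2\times E$. By \eqref{eq:cov}, $S(t)$ preserves them. By
Lemma~\ref{lem:BS},
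\[
\sL(h,f)=\bigl(-(\ub f+\ob\,K_2*f)^\perp,\ \ub^\perp\cdot h\bigr),
\]
so the linear equation splits into
\begin{align}
\partial_th&=\Delta h+Ax\cdot\nabla h-Ah-\nabla^\perp(\ub^\perp\cdot h),
\label{eq:h}\\
\partial_tf&=\Delta f+\diver\bigl(Axf-\ub f-\ob\,K_2*f\bigr).\label{eq:f}
\end{align}
Accordingly we write $S(t)(h,f)=(S_h(t)h,S_v(t)f)$. The free evolution becomes
\begin{equation}\label{eq:T0}
T(t)(h,f)=\bigl(e^{-t}e^{-tA}T_0(t)h,\ T_0(t)f\bigr),\qquad
T_0(t)f=\gamma_t*\bigl(e^tf(e^{tA}\,\cdot)\bigr).
\end{equation}
Here $T_0(t)$ is generated by $\Delta+Ax\cdot\nabla+1$, and $\gamma_t$ is the
centered Gaussian probability density with covariance
$2\int_0^te^{-2sA}\dd s\le A^{-1}$.

\begin{lemma}[Quasi-compactness]\label{lem:qc}
For some integer $\ell\ge1$, the operator $e^{\nu\ell}S(\ell)$ on $E^3$ is the
sum of a compact operator and an operator of norm less than one.
\end{lemma}

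\begin{proof}
Let $\chi_R$ be multiplication by the indicator function of $\{|x|\le R\}$. The
kernel of $T_0(t)$ is $\gamma_t(x-e^{-tA}y)$. Hence $T(t)\chi_R$ and
$T(t)\curl\chi_R$ are Hilbert--Schmidt operators on $E^3$ for $t>0$.

By \eqref{eq:profile} and \eqref{eq:BS}, $(1-\chi_R)\sL\to0$ in operator norm
on $E^3$ as $R\to\infty$. Therefore $T(t)\curl\sL$ is compact for $t>0$. If
$g_k\rightharpoonup0$ in $E^3$, the integrand in
\[
(S(1)-T(1))g_k=\int_0^1T(1-s)\curl\sL S(s)g_k\dd s
\]
tends to zero in norm for each $s<1$ and is bounded by $C(1-s)^{-1/2}$. Thus
$S(1)-T(1)$ is compact, and so is $S(\ell)-T(\ell)=S(1)^\ell-T(1)^\ell$ for
every $\ell$.

It remains to estimate $T(\ell)(1-\chi_R)$, and we take $R=e^\ell$. For
$|y|\ge e^\ell$ we have $e^{-\nu\ell}|y|\ge1$, so
$\rho(e^{-\ell A}y)\le Ce^{-2m\nu\ell}\rho(y)$. If $f$ vanishes on
$\{|y|\le R\}$, then
\[
\|e^\ell f(e^{\ell A}\,\cdot)\|_E^2
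=e^\ell\int|f(y)|^2\rho(e^{-\ell A}y)\dd y
\le Ce^{(1-2m\nu)\ell}\|f\|_E^2 .
\]
Convolution with $\gamma_\ell$ is bounded on $E$ uniformly in $\ell$, since the
covariance is bounded. By \eqref{eq:T0},
\[
e^{\nu\ell}\|T(\ell)(1-\chi_R)\|_{E^3\to E^3}
\le Ce^{(1-(m-1)(1-\lambda))\ell/2},
\]
and the right-hand side is less than one for large $\ell$.
\end{proof}

\begin{lemma}[Decay from a dense set]\label{lem:dense}
Let $H$ be a closed subspace of $E^3$ invariant under $S(t)$. Let $U(t)$ denote
either the restricted semigroup $S(t)|_H$ or its Hilbert adjoint. Suppose that
\[
\sup_{t\ge0}e^{\nu t}\|U(t)g\|_H<\infty
\]
for each $g$ in a dense subspace $H'$ of $H$. Then
$\|S(t)\|_{H\to H}\le Ce^{-\nu t}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Put $B=e^{\nu\ell}U(\ell)$. The decomposition in Lemma~\ref{lem:qc} survives
orthogonal projection onto $H$ and passage to the adjoint. So
$B=\mathsf K+\mathsf R$ with $\mathsf K$ compact and $\|\mathsf R\|<1$. A
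compact operator on $H$ is a norm limit of finite-rank operators with range in
$H'$. Moving a small part of $\mathsf K$ into $\mathsf R$, we may assume that
$\mathsf K$ itself is of this form. The hypothesis, applied to a basis of its
range, gives $\sup_k\|B^k\mathsf K\|<\infty$. The identity
\[
B^n=\mathsf R^n+\sum_{k=0}^{n-1}B^k\,\mathsf K\,\mathsf R^{n-1-k}
\]
now shows that $\sup_n\|B^n\|<\infty$. An operator and its adjoint have the
same norm, so the claim holds at the times $n\ell$. Intermediate times are
covered by \eqref{eq:Sbound}.
\end{proof}

\subsection{The horizontal block}

Here we apply Lemma~\ref{lem:dense} to the adjoint, so an estimate in a weak
norm is enough.

\begin{proposition}[Horizontal decay]\label{prop:h}
We have $\|S_h(t)\|_{E^2\to E^2}\le Ce^{-\nu t}$ for $t\ge0$.
\end{proposition}

\begin{proof}
Let $h(t)=S_h(t)h_0$. By \eqref{eq:Tcurl} and \eqref{eq:T0}, Duhamel's formula
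for \eqref{eq:h} reads $h=h^0+\nabla^\perp\psi$, where
\[
h^0(t)=e^{-t}e^{-tA}T_0(t)h_0,\qquad
\psi(t)=-\int_0^te^{-2(t-s)}T_0(t-s)\bigl(\ub^\perp\cdot h(s)\bigr)\dd s .
\]
Since $T_0(t)$ has norm at most $e^{t/2}$ on $L^2(\R^2)$, we have
$\|h^0(t)\|_2\le e^{-\nu t}\|h_0\|_2$. Both $\psi$ and
$\nabla^\perp\psi=h-h^0$ are continuous in time with values in $L^2(m)$. Using
$\ub^\perp\cdot\nabla^\perp\psi=\ub\cdot\nabla\psi$, we find
\[
\partial_t\psi=\Delta\psi+(Ax-\ub)\cdot\nabla\psi-\psi-\ub^\perp\cdot h^0,
\qquad\psi(0)=0 .
\]
The right-hand side is continuous in $H^{-1}$ and $\psi$ is continuous in
$H^1$, so we may test the equation with $\psi$. As $\diver(Ax-\ub)=1$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\psi\|_2^2
=-\|\nabla\psi\|_2^2-\frac32\|\psi\|_2^2-\int\psi\,\ub^\perp\cdot h^0\dd x
\le-\|\psi\|_2^2+\frac12\|\ub\|_\infty^2\|h^0\|_2^2 .
\]
Since $\nu<1$, this gives $\|\psi(t)\|_2\le Ce^{-\nu t}\|h_0\|_2$. For
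$\varphi\in C_c^\infty(\R^2)^2$, it follows that
\[
|\langle S_h(t)h_0,\varphi\rangle_{E^2}|
\le\|h^0(t)\|_2\|\rho\varphi\|_2+C\|\psi(t)\|_2\|\nabla(\rho\varphi)\|_2
\le C_\varphi e^{-\nu t}\|h_0\|_E .
\]
In other words, $\|S_h(t)^*\varphi\|_E\le C_\varphi e^{-\nu t}$. Apply
Lemma~\ref{lem:dense} with $H=E^2\times\{0\}$.
\end{proof}

\subsection{First moments and the vertical block}

The first moments $p_j(f)=\int x_jf\dd x$, $j=1,2$, are bounded functionals on
$E$ because $m>2$. We record their evolution for the linear and the nonlinear
equation together.

\begin{lemma}[First-moment law]\label{lem:moment}
Let $\kappa\in\{0,1\}$, and let $f\in C([0,\infty);E)$ solve
\begin{equation}\label{eq:fkappa}
\partial_tf=\Delta f+\diver\bigl(Axf-\ub f-\ob\,K_2*f-\kappa f\,K_2*f\bigr)
\end{equation}
in distributions. Then $p_j(f(t))=e^{-a_jt}p_j(f(0))$ for $j=1,2$.
\end{lemma}

\begin{proof}
For $f,g\in L^{4/3}$, the integral $\iint|K_2(x-y)f(x)g(y)|\dd x\dd y$ is at
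most $C\|f\|_{4/3}\|g\|_{4/3}$, by the Hardy--Littlewood--Sobolev inequality.
The flux in \eqref{eq:fkappa} is therefore integrable, locally uniformly in
time. Since $K_2$ is odd,
\[
\int(\ub f+\ob\,K_2*f)\dd x=0,\qquad\int f\,K_2*f\dd x=0 .
\]
Test \eqref{eq:fkappa} with $x_j\zeta(x/R)$, where $\zeta\in C_c^\infty$ equals
one near the origin. The gradient of this function is bounded uniformly in $R$
and tends to $e_j$, and its Laplacian is $O(1/R)$. Letting $R\to\infty$ gives
$\frac{\mathrm d}{\mathrm dt}p_j(f)=-a_jp_j(f)$.
\end{proof}

We shall use J.-L.~Lions' theorem \cite[Theorem~10.9]{Brezis} in the following
form. Let $V\subset H$ be real separable Hilbert spaces, with dense and
continuous inclusion. Let $\mathfrak a$ be a bounded bilinear form on $V$ with
$\mathfrak a(g,g)\ge c\|g\|_V^2-C\|g\|_H^2$ for some $c>0$. For each $f_0\in H$
there is $f\in C([0,\infty);H)\cap L^2_\loc([0,\infty);V)$, with
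$\partial_tf\in L^2_\loc([0,\infty);V^*)$ and $f(0)=f_0$, such that
$\langle\partial_tf,g\rangle=-\mathfrak a(f,g)$ for all $g\in V$ and almost all
$t$. It satisfies
$\frac12\frac{\mathrm d}{\mathrm dt}\|f\|_H^2=-\mathfrak a(f,f)$.

\begin{proposition}[Vertical decay]\label{prop:v}
We have $\|S_v(t)\|_{E_0\to E_0}\le Ce^{-\nu t}$ for $t\ge0$.
\end{proposition}

\begin{proof}
The subspace $F\cap E_0$ is dense in $E_0$: approximate in $E$ by test
functions, and correct the mass with a multiple of $G$. By
Lemma~\ref{lem:dense} with $H=\{0\}\times E_0$, it suffices to prove that
$e^{\nu t}\|S_v(t)f_0\|_E$ is bounded for each $f_0\in F\cap E_0$.

\medskip\noindent
\textit{1. The Gaussian form.}
The form
\[
\mathfrak a(f,g)=\bigl\langle\nabla f+Axf-\ub f-\ob\,K_2*f,\ Dg\bigr\rangle_F
\]
is bounded on $F^1$, by \eqref{eq:D} and the estimates following it. Since
$\ob=\alpha G+w$, its first argument equals
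\[
Df-\alpha\bigl(f\,K_2*G+G\,K_2*f\bigr)
+\bigl((A-\tfrac12I)xf-f\,K_2*w-w\,K_2*f\bigr).
\]
The term containing $\alpha$ does not contribute to $\mathfrak a(f,f)$. By
density, it is enough to check this for a test function $f=Gq$. The field
$G\,K_2*G$ is divergence free, because $G$ is radial, and
$\nabla G=-\frac12xG$. Hence
\begin{align*}
\langle f\,K_2*G,Df\rangle_F&=\frac12\int G\,(K_2*G)\cdot\nabla q^2\dd x=0,\\
\langle G\,K_2*f,Df\rangle_F&=\frac12\int f\,x\cdot(K_2*f)\dd x\\
&=\frac14\iint(x-y)\cdot K_2(x-y)f(x)f(y)\dd x\dd y=0 .
\end{align*}
Using \eqref{eq:D}, \eqref{eq:small}, and $C_1\lambda\le1/8$, we conclude that
\begin{equation}\label{eq:coercive}
\mathfrak a(f,f)\ge\|Df\|_F^2-\tfrac18\|\nabla f\|_F\|Df\|_F
\ge\tfrac78\|\nabla f\|_F^2-\|f\|_F^2,\qquad f\in F^1 .
\end{equation}

\medskip\noindent
\textit{2. The Hermite gap.}
Let $f=Gq\in F^1$ have zero mass. Expand $q=\sum_kq_k$ in $L^2(G\dd x)$, where
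$q_k$ is a combination of Hermite polynomials of degree $k$. These polynomials
are eigenfunctions of $-\Delta+\frac12x\cdot\nabla$ with eigenvalue $k/2$, so
\[
\|f\|_F^2=\sum_k\int q_k^2G\dd x,\qquad
\|Df\|_F^2=\sum_k\frac k2\int q_k^2G\dd x .
\]
Here $q_0=0$ and $q_1=\frac12p(f)\cdot x$, where $p=(p_1,p_2)$. Thus
$\int q_1^2G\dd x=\frac12|p(f)|^2$, and \eqref{eq:D} gives
$\|\nabla f\|_F^2\ge2\|f\|_F^2-\frac14|p(f)|^2$. With \eqref{eq:coercive}, this
yields
\begin{equation}\label{eq:gap}
\mathfrak a(f,f)\ge\tfrac34\|f\|_F^2-\tfrac14|p(f)|^2 .
\end{equation}

\medskip\noindent
\textit{3. Decay of Gaussian data.}
By \eqref{eq:coercive}, Lions' theorem applies to $F^1\subset F$. Let
$f\in C([0,\infty);F)$ be the solution with datum $f_0\in F\cap E_0$. Taking
$g=G\varphi$ with $\varphi\in C_c^\infty$ shows that $f$ solves \eqref{eq:f} in
distributions. Since $F\subset E$, \eqref{eq:weak} and uniqueness give
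$f(t)=S_v(t)f_0$. In particular $f(t)$ has zero mass, and
$|p(f(t))|\le e^{-\nu t}|p(f_0)|$ by Lemma~\ref{lem:moment}. Therefore
\eqref{eq:gap} implies
\[
\frac{\mathrm d}{\mathrm dt}\|f\|_F^2
\le-\frac32\|f\|_F^2+\frac12e^{-2\nu t}|p(f_0)|^2 .
\]
As $2\nu\le1<3/2$, we obtain
$\|f(t)\|_E\le C\|f(t)\|_F\le Ce^{-\nu t}\|f_0\|_F$, as required.
\end{proof}

\subsection{Decay of the three-dimensional evolution}

We now compare a general solution with its slice at $z=0$.

\begin{theorem}[Full linear decay]\label{thm:linear}
We have $\|S(t)\|_{\X\to\X}\le Ce^{-\nu t}$ for $t\ge0$.
\end{theorem}

\begin{proof}
Put $S=S(1)$ and $N_n=\|S^n\|_{\X\to\X}$. Let $f\in\X$ with $\|f\|\le1$. Set
$\eta_n=S^nf$ and $\phi_n=\eta_n(\cdot,0)$, and regard $\phi_n$ as a planar
element of $\X$. Evaluating $\eta_{n+1}=S\phi_n+S(\eta_n-\phi_n)$ at $z=0$
gives
\begin{equation}\label{eq:slice}
\phi_{n+1}=S\phi_n+r_n,\qquad
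r_n=\bigl(S(\eta_n-\phi_n)\bigr)(\cdot,0)\in E^2\times E_0 .
\end{equation}
By \eqref{eq:Sbound} with $\theta=1/4$, we have
$\|r_n\|_E\le C\|\eta_n-\phi_n\|_{2,1/4}$. In particular $\|r_0\|_E\le C$. For
$n\ge1$, \eqref{eq:cov} and \eqref{eq:Holder} give
\begin{align*}
\|\eta_n(\cdot,z)-\phi_n\|_E&\le\|(\tau_z-1)S^nf\|
=\|S^{n-1}(\tau_{e^{1-n}z}-1)Sf\|\\
&\le CN_{n-1}e^{-n/4}|z|^{1/4}.
\end{align*}
Hence $\|r_n\|_E\le Ce^{-n/4}N_{n-1}$ for $n\ge1$.

Solving \eqref{eq:slice}, we get
$\phi_n=S^n\phi_0+\sum_{k<n}S^{n-1-k}r_k$. Here $S$ acts only on planar
elements of $\X$, so Propositions~\ref{prop:h} and~\ref{prop:v} apply. They
yield
\begin{equation}\label{eq:slicebound}
e^{\nu n}\|(S^nf)(\cdot,0)\|_E\le C+C\sum_{k=1}^{n-1}e^{-k/4}e^{\nu k}N_{k-1}.
\end{equation}
By \eqref{eq:cov}, $(S^nf)(\cdot,z)=(S^n\tau_{e^{-n}z}f)(\cdot,0)$, and
translations preserve the unit ball of $\X$. The supremum over $f$ of the
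left-hand side of \eqref{eq:slicebound} is therefore $b_n=e^{\nu n}N_n$. After
shifting the index, we have
\[
b_n\le C+C\sum_{k=0}^{n-1}e^{-k/4}b_k,\qquad n\ge0 .
\]
The discrete Gronwall inequality gives
$b_n\le C\prod_{k\ge0}(1+Ce^{-k/4})<\infty$. Noninteger times are covered by
\eqref{eq:Sbound}.
\end{proof}

\section{Nonlinear stability and the sharp decay rate}\label{sec:nonlinear}

This section proves Theorem~\ref{thm:main}, with $\lambda_*$ given by
\eqref{eq:threshold}. Uniqueness was shown in Proposition~\ref{prop:local}.

\subsection{Global existence and decay}

By Theorem~\ref{thm:linear}, there is $C_2\ge1$ with
$\|S(n)\|_{\X\to\X}\le C_2e^{-\nu n}$. Let $\eta_0\in\Y$ and $d=\|\eta_0\|$,
with $2C_2d\le\delta_0$. We show by induction that, if $d$ is small enough, the
mild solution exists on $[0,n]$ and
\begin{equation}\label{eq:induction}
\|\eta(k)\|\le2C_2\,d\,e^{-\nu k},\qquad 0\le k\le n .
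\end{equation}
This is clear for $n=0$. If it holds for $n-1$, then
$\|\eta(n-1)\|\le\delta_0$, and Proposition~\ref{prop:local} extends the
solution to $[0,n]$. By \eqref{eq:quadratic},
\[
\eta(k+1)=S(1)\eta(k)+r_k,\qquad r_k\in\Y,\qquad
\|r_k\|\le Cd^2e^{-2\nu k},\qquad k<n .
\]
Thus $\eta(n)=S(n)\eta_0+\sum_{k<n}S(n-1-k)r_k$, and
\[
e^{\nu n}\|\eta(n)\|\le C_2d+Cd^2\sum_{k\ge0}e^{-\nu k}.
\]
The constant $C$ does not depend on $n$ or $d$. The right-hand side is
therefore at most $2C_2d$ once $d\le\delta$, for some
$\delta=\delta(\lambda,\alpha,m)>0$. This closes the induction, and the
solution is global.

By \eqref{eq:Sbound} and \eqref{eq:quadratic}, $\|\eta(t)\|\le C\|\eta(n)\|$
for $n\le t\le n+1$. Together with \eqref{eq:induction}, this proves
\eqref{eq:main} and the boundedness of $\eta$ in $\X$. The inclusion
$\eta(t)\in\Y$ and continuity in $\X_\loc(m)$ are part of the construction.

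\subsection{Sharpness of the exponent}

Take $\eta_0=-\varepsilon\,\partial_2G(x_h)\,e_3\in\Y$, with $\varepsilon>0$ as
small as we like. By Proposition~\ref{prop:local}, the solution has the form
$\eta(t)=f(x_h,t)e_3$ with $f\in C([0,\infty);E)$. By \eqref{eq:weak} and
Lemma~\ref{lem:BS}, $f$ solves \eqref{eq:fkappa} with $\kappa=1$. Since
$p_2(f(0))=\varepsilon$, Lemma~\ref{lem:moment} gives
\[
\varepsilon e^{-\nu t}=p_2(f(t))\le C\|\eta(t)\|,\qquad t\ge0 .
\]
This solution cannot be $O(e^{-\mu t})$ for any $\mu>\nu$. The argument is
valid for every $\alpha\in\R$, and the proof of Theorem~\ref{thm:main} is
complete.\qed

\end{document}
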